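\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]
 {\par\medskip\noindent{\it #1:\/} }
 {\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newenvironment{remark}
 {\par\medskip\noindent\underline{\it Remark:\/} }{\medbreak}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BY}{{\mathbb Y}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lb}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\pl}{\partial}

\title{Grassmannian integrals, random words and Painlev\'e V:\\
a proof by moving the endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler and van Moerbeke showed that a generating function of mean hook
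lengths for random words is an integral over a complex Grassmannian, a
hypergeometric function, and a $\tau$-function of Painlev\'e V. We
give a short, self-contained proof. The expansion of the integral
comes from two Vandermonde determinants. For the differential
equation, we differentiate two orthogonal polynomials with respect to
an endpoint of their interval, and find that a $2\times2$ determinant
vanishes. There are two endpoints, and moving both together is a
translation. This gives three product formulae, which combine at once
into Painlev\'e V.
\end{abstract}

\tableofcontents

\subsubsection*{Random words, Grassmannians and hypergeometric functions}

Fix integers $1\leq p\leq q\leq n/2$, and let $\BY^{(p)}$ be the set
of partitions with at most $p$ rows. Under the RSK correspondence, a
uniformly random word of length $\ell$ in $p$ letters has shape
$\lb\in\BY^{(p)}$ with probability
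\begin{equation}\label{prob}
 P^{\ell,p}(\lb)=\frac{f^{\lb}\,s_{\lb}(1^p)}{p^{\ell}},\qquad |\lb|=\ell .
\end{equation}
Here $f^\lb$ counts standard tableaux and $s_\lb$ is the Schur
function. We write $E^{\ell,p}$ for the expectation, $h^{\lb}_{(i,j)}$
for the hook length of the box $(i,j)$, and $h^\lb$ for the product of
all hook lengths. Let $\mu$ be the rectangle with $p$ rows of length
$n-p$.

Almost every plane in $Gr(p,\BC^n)$ is the column span of
$\binom{I_p}{Z}$ for a unique $(n-p)\times p$ matrix $Z$. Put
\[
 c_{n,q,p}:=\prod_{i=1}^p\frac{i!\,(n-q-i)!\,(q-i)!}{(n-i)!},
\]
and let $d\nu(Z)$ be the $U(n)$-invariant measure of total mass
$c_{n,p,p}$. This is the normalization used in \cite{AvM}.

Finally, put $(a)_\kappa:=\prod_{(i,j)\in\kappa}(a+j-i)$. When the
power sums of $y$ are specialized to $x,0,0,\ldots$, the Schur function
$s_\kappa(y)$ becomes $x^{|\kappa|}/h^\kappa$. The hypergeometric
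series
${}_2F_1^{(1)}(p,q;n;y)=\sum_\kappa
\frac{(p)_\kappa(q)_\kappa}{(n)_\kappa h^\kappa}s_\kappa(y)$,
in which the factor $(p)_\kappa$ confines $\kappa$ to $\BY^{(p)}$,
then becomes
\begin{equation}\label{F}
 F(x):={}_2F_1^{(1)}(p,q;n;y)\Bigr|_{\sum_k y_k^i=\delta_{1i}x}
 =\sum_{\kappa\in\BY^{(p)}}
 \frac{(p)_\kappa(q)_\kappa}{(n)_\kappa(h^\kappa)^2}\,x^{|\kappa|}.
\end{equation}

\subsubsection*{The generating function and Painlev\'e V}

The following is the main result of Adler and van Moerbeke
\cite[Theorem 0.2]{AvM}. Its first two equalities are proved in
sections 1 and 2, and the rest in section 3.

\begin{theorem}\label{main}
For $1\leq p\leq q\leq n/2$ and $x\in\BR$,
\begin{align}
 &\prod_{i=1}^p\frac{(n-i)!}{(q-i)!}\;x^{-p(n-p)}
 \sum_{\ell\geq p(n-p)}\frac{(px)^\ell}{\ell!}\,
 E^{\ell,p}\Biggl(\mathbf 1_{\{\lb\supseteq\mu\}}
 \prod_{\substack{(i,j)\in\lb\\ n-q<j\leq n-p}}h^\lb_{(i,j)}\Biggr)
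 \nonumber\\
 &\qquad=c_{n,q,p}^{-1}\int_{Gr(p,\BC^n)}
 e^{x\Tr(I+Z^\dag Z)^{-1}}\det(Z^\dag Z)^{-(q-p)}\,d\nu(Z)\nonumber\\
 &\qquad={}_2F_1^{(1)}(p,q;n;y)\Bigr|_{\sum_k y_k^i=\delta_{1i}x}
 \nonumber\\
 &\qquad=\exp\int_0^x\frac{u(y)-p(n-p)+py}{y}\,dy,\label{chain}
\end{align}
where $u$ is the unique solution of
\begin{equation}\label{PV}
 x^2u'''+xu''+6xu'^2-4uu'+4Qu'-2Q'u+2R=0
 \qquad\mbox{\bf (Painlev\'e V)}
\end{equation}
having at $x=0$ the expansion
\begin{equation}\label{init}
 u(x)=p(n-p)-\frac{p(n-q)}{n}\,x+\ldots+a_{n+1}x^{n+1}+\ldots\,.
\end{equation}
Here $a_{n+1}$ is the coefficient of $x^{n+1}$ in $xF'/F$, and
\[
 4Q=-x^2+2\bigl(n+2(p-q)\bigr)x-(n-2p)^2,\qquad 2R=p(p-q)(x+n-2p).
\]
\end{theorem}

\begin{remark}
The first three members of (\ref{chain}) are entire, so the identities
continue analytically to complex $x$. The real and quaternionic
analogues \cite[Theorem 0.3]{AvM} are separate statements and are not
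treated here.
\end{remark}

\subsubsection*{Earlier proofs, and moving the endpoints}

In \cite{AvM} the integral is reduced by the root system of the
symmetric space and expanded by Kaneko's Selberg integral for Jack
polynomials. Equation (\ref{PV}) is then obtained, by the method of
\cite{AvM2}, from the KP equation and five relations drawn from the
Virasoro constraints. Forrester and Witte \cite{FW} reach Painlev\'e V
for the same multiple integral through Okamoto's $\tau$-function
theory.

The most elementary earlier derivation we know, and the closest to
ours, is that of Basor, Chen and Ehrhardt \cite{BCE}; see also
\cite{BC}. It uses orthogonal polynomials of all degrees, their
three-term recurrence and Toda equations, two ladder operators, two
compatibility conditions with a telescoped consequence, and two
auxiliary singular integrals. Our three product formulae
(Theorem \ref{three}) are equivalent to relations found there, and the
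final elimination by a difference of squares is taken from
\cite[\S5]{BCE}.

The simplification is that none of this apparatus is needed to reach
the three formulae. They all follow from Lemma \ref{end}, which
concerns two polynomials of fixed degree and is proved by
differentiating their defining conditions once. There is no
integration by parts. Weights that do not vanish at an endpoint, as in
the word problem $q=p$, need no separate treatment. The linear system
in that lemma is a deformation equation of Schlesinger type. Such
equations for orthogonal polynomials were derived by Magnus
\cite[\S4]{Magnus} from monodromy and functions of the second kind.
For exponent zero, the resulting identity belongs to the endpoint
calculus of Tracy and Widom \cite{TW}, as interpreted by Rumanov
\cite{Rumanov}.

Sections 1 and 2 adapt classical computations, in the manner of James
\cite{James} and Hua \cite{Hua}, and are given in full. Beyond calculus
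and linear algebra, we quote only the specialization used in (\ref{F})
and the textbook formulae (\ref{tab}).

\section{From the Grassmannian to the cube}

Put $\Delta(z):=\prod_{i<j}(z_i-z_j)$ and
\begin{equation}\label{J}
 J(x):=\int_{[0,1]^p}\Delta(z)^2\prod_{i=1}^p
 e^{xz_i}z_i^{q-p}(1-z_i)^{n-p-q}\,dz_i .
\end{equation}
This function is entire, and positive on $\BR$.

\begin{proposition}\label{radial}
The integral over $Gr(p,\BC^n)$ in (\ref{chain}) equals $C\,J(x)$,
where $C$ depends only on $n$ and $p$.
\end{proposition}

\begin{proof}
Write $c_j=\cos\theta_j$, $s_j=\sin\theta_j$ and $z_j=c_j^2$. By the
singular value decomposition of $Z$, almost every plane is the image
under some $k\in U(p)\times U(n-p)$ of the span of
\[
 v_j=c_je_j+s_je_{p+j}\quad(1\leq j\leq p),\qquad
 0<\theta_1<\ldots<\theta_p<\pi/2 .
\]
The angles are unique. The element $k$ is unique modulo the subgroup of
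pairs $(D,D\oplus U)$, with $D\in U(p)$ diagonal and $U\in U(n-2p)$.
Since $Z^\dag Z$ has eigenvalues $\tan^2\theta_j$, the integrand is
$\prod_j e^{xz_j}\bigl(z_j/(1-z_j)\bigr)^{q-p}$.

By invariance it suffices to find the Jacobian at $k=1$. Complete the
$v_j$ to an orthonormal basis by $v_i^\perp=-s_ie_i+c_ie_{p+i}$ for
$i\leq p$ and $v_i^\perp=e_{p+i}$ for $p<i\leq n-p$. The invariant
volume element is a constant times Lebesgue measure in the complex
variables $X_{ij}=(v_i^\perp)^\dag dv_j$. For $dk=(A,B)$, with $A$ and
$B$ skew-Hermitian, we have
\begin{gather*}
 \begin{pmatrix}X_{ij}\\-\overline{X_{ji}}\end{pmatrix}
 =\begin{pmatrix}c_is_j&-s_ic_j\\ s_ic_j&-c_is_j\end{pmatrix}
 \begin{pmatrix}B_{ij}\\A_{ij}\end{pmatrix}\quad(i<j\leq p),\\
 X_{jj}=d\theta_j+c_js_j(B_{jj}-A_{jj}),\qquad
 X_{ij}=s_jB_{ij}\quad(i>p).
\end{gather*}
The $2\times2$ matrix has determinant $z_j-z_i$, hence real Jacobian
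$(z_i-z_j)^2$. As $B_{jj}-A_{jj}$ is imaginary, $X_{jj}$ contributes
$c_js_j\,d\theta_j=\frac12|dz_j|$. Each $X_{ij}$ with $i>p$ contributes
$s_j^2=1-z_j$. So the $z_j$ have density proportional to
$\Delta(z)^2\prod_j(1-z_j)^{n-2p}$. Multiplying by the integrand and
symmetrizing gives (\ref{J}).
\end{proof}

\section{Expanding the integral over partitions and random words}

\begin{proposition}\label{series}
We have $J(x)=c_{n,q,p}F(x)$, and the first member of (\ref{chain})
equals $F(x)$.
\end{proposition}

Taking $q=p$ and $x=0$ then shows that $C=1$ in Proposition
\ref{radial}. This gives the first two equalities of Theorem \ref{main}.

\subsection{Formulae on partitions}

The substitution $m_i=\kappa_i+p-i$ identifies $\BY^{(p)}$ with the
integer sequences $m_1>\ldots>m_p\geq0$. The hook formula and Weyl's
dimension formula read \cite[Ch.~I]{Macdonald}
\begin{equation}\label{tab}
 \frac{f^\kappa}{|\kappa|!}=\frac1{h^\kappa}
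 =\frac{\Delta(m)}{\prod_i m_i!},\qquad
 s_\kappa(1^p)=\frac{\Delta(m)}{\prod_i(p-i)!}.
\end{equation}
Also $(a)_\kappa=\prod_i(m_i+a-p)!/(a-i)!$ for integers $a\geq p$.
Therefore
\begin{equation}\label{T}
 T_\kappa:=\Delta(m)^2\prod_{i=1}^p\frac{(m_i+q-p)!}{m_i!\,(m_i+n-p)!}
 =\frac{(p)_\kappa(q)_\kappa}{(n)_\kappa(h^\kappa)^2}
 \prod_{i=1}^p\frac{(p-i)!\,(q-i)!}{(n-i)!}.
\end{equation}
We write $[y]_k:=y(y-1)\cdots(y-k+1)$. This polynomial is monic of
degree $k$, so Vandermonde's determinant gives
$\det\bigl([m_i+a]_{p-j}\bigr)_{i,j=1}^p=\Delta(m)$ for every $a$.

\subsection{The integral and the mean hook length}

\begin{proof}[Proof of Proposition \ref{series}]
We treat the two factors $\Delta(z)$ of (\ref{J}) differently. For the
first, $z^ke^{xz}=\sum_{m\geq k}[m]_k\,x^{m-k}z^m/m!$ gives
\[
 \Delta(z)\prod_ie^{xz_i}=\det\bigl(z_i^{p-j}e^{xz_i}\bigr)
 =\sum_{m}x^{\sum m_i-\binom p2}\,\Delta(m)\prod_i\frac{z_i^{m_i}}{m_i!}.
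\]
The sum runs over $p$-tuples of distinct integers $m_i\geq0$, and it
converges absolutely and uniformly on the cube. Write the second factor
as $\det\bigl((1-z_i)^{j-1}\bigr)$. Euler's beta integral, applied row
by row, gives
\begin{align*}
 &\int_{[0,1]^p}\Delta(z)\prod_iz_i^{m_i+q-p}(1-z_i)^{n-p-q}dz_i\\
 &\qquad=\det\left(\frac{(m_i+q-p)!\,(n-p-q+j-1)!}{(m_i+n-p)!}\,
 [m_i+n-p]_{p-j}\right)\\
 &\qquad=\Delta(m)\prod_i\frac{(m_i+q-p)!\,(n-q-i)!}{(m_i+n-p)!}.
\end{align*}
Ordering the $m_i$ and using (\ref{T}), we get
\[
 J(x)=p!\,\prod_i(n-q-i)!\sum_{\kappa\in\BY^{(p)}}T_\kappa\,x^{|\kappa|}
 =c_{n,q,p}F(x).
\]

Next, the shapes $\lb\in\BY^{(p)}$ containing $\mu$ are the
$\lb=\kappa+\mu$ with $\kappa\in\BY^{(p)}$, and then
$\ell=|\kappa|+p(n-p)$. Passing from $\kappa$ to $\lb$ adds $n-p$ to
each $m_i$. For $j\leq n-p$ we have $h^\lb_{(i,j)}=m_i+n-p-j+1$, so the
hooks of row $i$ with $n-q<j\leq n-p$ have product $(m_i+q-p)!/m_i!$.
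By (\ref{prob}), (\ref{tab}) and (\ref{T}),
\[
 \frac{p^\ell}{\ell!}\,P^{\ell,p}(\lb)
 \prod_{\substack{(i,j)\in\lb\\ n-q<j\leq n-p}}h^\lb_{(i,j)}
 =\frac{T_\kappa}{\prod_i(p-i)!}
 =\frac{(p)_\kappa(q)_\kappa}{(n)_\kappa(h^\kappa)^2}
 \prod_i\frac{(q-i)!}{(n-i)!}.
\]
Multiply by $x^{|\kappa|}$ and sum over $\kappa$.
\end{proof}

\section{The differential equation for the integral}

Put
\begin{equation}\label{sigma}
 \sg(x):=x\,\frac{J'(x)}{J(x)}=x\,\frac{F'(x)}{F(x)},\qquad
 u(x):=\sg(x)-px+p(n-p).
\end{equation}
These functions are analytic on $\BR$, and the last equality of
(\ref{chain}) holds by definition. The differential equation is
contained in the following statement.

\begin{theorem}\label{three}
There are smooth positive functions $r,s$ of $x>0$ such that
\begin{align}
 rs&=x\sg'-\sg,\label{one}\\
 r's'&=-\sg'(\sg'+n-p-q),\label{two}\\
 (r-r')(s+s')&=(p-\sg')(q-\sg').\label{thr}
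\end{align}
\end{theorem}

\subsection{Moving the endpoints}

The substitution $t_i=xz_i$ turns the parameter $x$ of (\ref{J}) into
an endpoint. We let the other endpoint vary as well. For
$\xi_0<\xi_1$, put
\[
 w(t):=(t-\xi_0)^{q-p}(\xi_1-t)^{n-p-q}e^t,\qquad
 \la f\ra:=\int_{\xi_0}^{\xi_1}f(t)\,w(t)\,dt .
\]
Since $w>0$ inside the interval, there is exactly one polynomial $f$ of
degree $\leq p$ with prescribed coefficient of $t^p$ and prescribed
moments $\la t^kf\ra$, $0\leq k<p$. So we may define two polynomials
\[
 \vp=t^p-\sg t^{p-1}+\ldots,\qquad \psi=s\,t^{p-1}+\ldots,
\]
and with them the numbers $\sg$ and $s$, by
\begin{equation}\label{orth}
 \la t^k\vp\ra=0,\qquad \la t^k\psi\ra=\delta_{k,p-1}\qquad(0\leq k<p).
\end{equation}
They depend smoothly on $\xi_0$ and $\xi_1$. Their next moments are
\begin{equation}\label{next}
 \la t^p\vp\ra=:r,\qquad \la t^p\psi\ra=\sg,
\end{equation}
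the second because $\la\vp\psi\ra=0$. Note that $r=\la\vp^2\ra>0$ and
$s=\la\psi^2\ra>0$.

By Heine's formula,\footnote{For $k<p$, the product
$t^k\prod_i(t-t_i)\,\Delta(t_1,\ldots,t_p)^2$ equals the antisymmetric
polynomial $\Delta(t,t_1,\ldots,t_p)$ times $t^k\Delta(t_1,\ldots,t_p)$.
The second factor has degree less than $\binom{p+1}2$, so its
antisymmetrization is zero. Hence the product integrates to zero
against $w(t)\prod_iw(t_i)$. The average therefore satisfies the
conditions (\ref{orth}) defining $\vp$.}
$\vp(t)$ is the average of $\prod_i(t-t_i)$ for the probability density
proportional to $\Delta(t_1,\ldots,t_p)^2\prod_iw(t_i)$ on
$[\xi_0,\xi_1]^p$. Hence $\vp$ vanishes at neither endpoint, and $\sg$
is the average of $\sum_it_i$. For $(\xi_0,\xi_1)=(0,x)$ this average
is $xJ'/J$, in agreement with (\ref{sigma}).

\begin{lemma}\label{end}
Let $\xi$ be either endpoint, let $\alpha$ be its exponent in $w$, and
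let a dot denote $\pl/\pl\xi$. Then
\begin{equation}\label{system}
 (t-\xi)\begin{pmatrix}\dot\vp\\ \dot\psi\end{pmatrix}
 =\begin{pmatrix}-\dot\sg&\dot r\\ \dot s&\dot\sg+\alpha\end{pmatrix}
 \begin{pmatrix}\vp\\ \psi\end{pmatrix},
\end{equation}
and consequently
\begin{equation}\label{det}
 \dot r\,\dot s=-\dot\sg(\dot\sg+\alpha).
\end{equation}
\end{lemma}

\begin{proof}
The function $(t-\xi)w$ vanishes at $t=\xi$, and its $\xi$-derivative
is $-(\alpha+1)w$. So for $f=\vp$ or $f=\psi$,
\[
 \la t^k(t-\xi)\dot f\,\ra
 =\frac{\pl}{\pl\xi}\la t^k(t-\xi)f\ra+(\alpha+1)\la t^kf\ra .
\]
By (\ref{orth}), the right side is zero for $k<p-1$. For $k=p-1$, by
(\ref{next}), it is $\dot r$ when $f=\vp$, and
$(\dot\sg-1)+(\alpha+1)=\dot\sg+\alpha$ when $f=\psi$. Thus the two
sides of (\ref{system}) have the same moments of order less than $p$.
They have degree at most $p$ and the same coefficients of $t^p$, namely
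$-\dot\sg$ and $\dot s$. So they are equal.

Now put $t=\xi$ in (\ref{system}). Since $\vp(\xi)\neq0$, the matrix
is singular. This is (\ref{det}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Shifting both endpoints by $h$ replaces $w(t)$ by $e^hw(t-h)$. It
therefore replaces $\vp(t),\ \sg,\ r,\ s$ by
$\vp(t-h),\ \sg+ph,\ e^hr,\ e^{-h}s$. Writing $\pl_i=\pl/\pl\xi_i$, we
get
\begin{equation}\label{shift}
 (\pl_0+\pl_1)\,(\vp,\ \sg,\ r,\ s)=(-\pl_t\vp,\ p,\ r,\ -s).
\end{equation}
Now take $(\xi_0,\xi_1)=(0,x)$. Then $\pl_1$ is the derivative in $x$,
and
\[
 \pl_0\sg=p-\sg',\qquad \pl_0r=r-r',\qquad \pl_0s=-s-s'.
\]
So (\ref{det}) at the right endpoint is (\ref{two}), and at the left
endpoint it is (\ref{thr}). Finally, (\ref{shift}) and the first row of
(\ref{system}) give
\[
 \frac{\pl_t\vp}{\vp}
 =\frac{p-\sg'-(r-r')\,\psi/\vp}{t}+\frac{\sg'-r'\,\psi/\vp}{t-x}.
\]
At $t=\infty$ we have $\pl_t\vp/\vp=p/t+\sg/t^2+\ldots$ and
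$\psi/\vp=s/t+\ldots$\,. The coefficients of $t^{-2}$ give
$\sg=x\sg'-rs$, which is (\ref{one}).
\end{proof}

\subsection{Painlev\'e V and the initial value problem}

\begin{proof}[End of the proof of Theorem \ref{main}]
Add (\ref{two}) to (\ref{thr}) and subtract (\ref{one}). Also
differentiate (\ref{one}). The results are
\[
 rs'-r's=\sg-(n+x)\sg'+pq=:W,\qquad rs'+r's=x\sg''.
\]
The squares of the left sides differ by $4(rs)(r's')$, so
\begin{equation}\label{sform}
 (x\sg'')^2=W^2-4(x\sg'-\sg)\,\sg'(\sg'+n-p-q).
\end{equation}
By analyticity this holds on all of $\BR$. The function $\sg''$ is not
identically zero, because $x\sg'-\sg$ vanishes at $0$ and equals $rs>0$
for $x>0$. We may therefore differentiate (\ref{sform}), using
$W'=-(n+x)\sg''$, and cancel $2\sg''$:
\[
 x^2\sg'''+x\sg''+(n+x)W+2x\sg'(\sg'+n-p-q)
 +2(x\sg'-\sg)(2\sg'+n-p-q)=0.
\]
In terms of $u$ this reads
\begin{multline*}
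 x^2u'''+xu''+(n+x)\bigl(u-(n+x)u'-p(2n-p-q)\bigr)+2x(u'+p)(u'+n-q)\\
 +2\bigl(xu'-u+p(n-p)\bigr)(2u'+n+p-q)=0 .
\end{multline*}
The quadratic terms are $6xu'^2-4uu'$. The coefficients of $u'$, $u$
and $1$ are
\begin{align*}
 -(n+x)^2+4x(n+p-q)+4p(n-p)&=4Q,\\
 (n+x)-2(n+p-q)&=-2Q',\\
 -p(n+x)(2n-p-q)+2xp(n-q)+2p(n-p)(n+p-q)&=2R .
\end{align*}
This proves (\ref{PV}). By (\ref{F}) we have $F=1+\frac{pq}{n}x+\ldots$,
so (\ref{sigma}) gives (\ref{init}).

For uniqueness, insert any power series $\sum a_ix^i$ with $a_0=p(n-p)$
into (\ref{PV}). Since $4a_0-4Q(0)=n^2$, the coefficient of $x^{i-1}$
gives, as in \cite[\S6.1]{AvM},
\[
 i\bigl((i-1)^2-n^2\bigr)\,a_i=\mbox{a polynomial in }a_0,\ldots,a_{i-1}
 \qquad(i\geq1).
\]
The factor on the left vanishes only for $i=n+1$. So $a_0$ and
$a_{n+1}$ determine the series, and hence the analytic function $u$.
\end{proof}

\begin{remark}
As in \cite{AvM}, we have read (\ref{init}) as a power series.
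Uniqueness also holds among $C^3$ solutions $u+d$ on an interval
$(0,\varepsilon)$ for which $D:=(d,\vartheta d,\vartheta^2d)$ is
$o(x^{n+1})$, where $\vartheta=x\,\pl_x$. Indeed, subtracting the two
equations gives
$\vartheta\bigl((\vartheta-1)^2-n^2\bigr)d=O(x)\,d+O(x)\,\vartheta d$.
So $\vartheta D=(M+O(x))D$ for a constant matrix $M$ with the distinct
eigenvalues $0$ and $1\pm n$. In the Euclidean norm of an eigenbasis,
$x^{-n-1}e^{-Kx}|D|$ is then non-increasing near $0$ for some constant
$K$. It tends to $0$ as $x\downarrow0$, so $d=0$.
\end{remark}

\begin{remark}
Written in terms of $u$, equation (\ref{sform}) is the first integral
\cite[(6.1.7)]{AvM} of (\ref{PV}). There it is deduced from the work of
Cosgrove and Scoufis; here it comes before the third order equation.
\end{remark}

\end{document}
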